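# A short proof of the Lück–Weiermann dimension theorem for virtually poly-ℤ groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lück and Weiermann determined, for every virtually poly-ℤ group, the minimal dimension of a classifying space for the family of virtually cyclic subgroups. We give a short proof of the full theorem. The main lower bounds come from one exact sequence, applied to the singular set of an arbitrary model. The upper bounds come from one double mapping cylinder, which already has the optimal dimension. The proof uses neither Bredon cohomology nor an Eilenberg–Ganea theorem.

## 1. Introduction

Let $\mathcal F$ be a family of subgroups of a group $G$. A *model* for $\mathcal F$ is a $G$-CW complex $X$ such that $X^H$ is contractible for $H\in\mathcal F$ and empty for all other subgroups $H$. We say *proper model* for the family of finite subgroups and *vc-model* for the family of virtually cyclic subgroups. Their minimal dimensions are denoted by $\operatorname{gd}_{\rm fin}G$ and $\operatorname{gd}_{\rm vc}G$. In [LW] they are written $\operatorname{hdim}^G(\underline EG)$ and $\operatorname{hdim}^G(\underline{\underline E}G)$.

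Call two infinite virtually cyclic subgroups equivalent if their intersection is infinite. Let $\Omega$ be the set of equivalence classes $[V]$, on which $G$ acts by conjugation. The stabilizer $G_\omega$ of a class $\omega=[V]$ is the commensurator of $V$, written $N_G[V]$ in [LW]. It contains every member of $\omega$. Put
$$\Omega_f=\{\omega\in\Omega : [G:G_\omega]<\infty\},\qquad r(G)=|\Omega_f/G|.$$

**Theorem** (Lück–Weiermann [LW, Theorem 5.13]). *Let $G$ be virtually poly-ℤ but not virtually cyclic, and let $n=\operatorname{vcd}G$. Then $\operatorname{gd}_{\rm fin}G=n$, and exactly one of the following cases occurs.*

1. *$r(G)=0$. Equivalently, every finite-index subgroup has finite centre. Then $\operatorname{gd}_{\rm vc}G=n$.*

2. *$r(G)=1$. Equivalently, $G$ has an infinite cyclic normal subgroup $Z$ that meets nontrivially every infinite cyclic subgroup $D$ with $[G:N_GD]<\infty$. Then one of the following holds.*

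   *(a) $\operatorname{vcd}G_\omega\le n-2$ for all $\omega\ne[Z]$. In this case $n\ge4$ and $\operatorname{gd}_{\rm vc}G=n-1$.*

   *(b) $\operatorname{vcd}G_\omega=n-1$ for some $\omega\ne[Z]$. In this case $n\ge3$ and $\operatorname{gd}_{\rm vc}G=n$.*

3. *$r(G)>1$. Equivalently, the centre of some finite-index subgroup contains $\mathbb Z^2$. Then $\operatorname{gd}_{\rm vc}G=n+1$.*

### Previous work

The equality $\operatorname{gd}_{\rm fin}G=n$ is older, and [LW] quotes it from [L3, Example 5.26]. Connolly, Fehrman and Hartglass [CFH] obtained the value $n+1$ for crystallographic groups. Manion, Pham and Poelhuis [MPP] built three-dimensional vc-models for the Heisenberg group. Degrijse and Petrosyan [DP] proved upper bounds for elementary amenable groups and derived the Lück–Weiermann Mayer–Vietoris sequence algebraically. They quote the polycyclic case from [LW].

The only proof of the full theorem that I know is the original one. It starts from a general pushout construction and then uses:

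- three Mayer–Vietoris calculations in the orbit space, for the lower bounds in cases 1, 2(b) and 3;
- the inequality $\operatorname{gd}_{\rm fin}\le\operatorname{gd}_{\rm vc}+1$, for the lower bound in case 2(a);
- a fourth Mayer–Vietoris calculation, in Bredon cohomology, and an Eilenberg–Ganea theorem over the orbit category, for the upper bounds in case 2, where the dimension of the pushout is too large.

### What is new

The contribution of this paper is the proof, which makes three simplifications.

1. **The lower bounds need no constructed model.** For poly-ℤ groups, the singular set of any vc-model has one contractible component for each class in $\Omega$. One exact sequence then gives the lower bounds in cases 1 and 3 together.
2. **Case 2 needs no further homological calculation.** Its lower bounds follow by taking $Z$-fixed points and by applying case 3 to the subgroups $G_\omega$.
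3. **No dimension reduction is needed.** In case 2 we attach cylinders to a proper model for $G/Z$ instead of one for $G$. The resulting complex is optimal as it stands.

The underlying tools are known. Comparing a space with its singular set in equivariant homology is classical; see [B]. Cylinder constructions appear in [JL], [CFH] and, in general form, [LW, Theorem 2.3]. Lemma 1 is the algebraic part of [LW, Lemma 5.15], with a shorter proof. Passing to fixed points of a normal subgroup is also used in [LW, proof of Theorem 5.8] and [DP, Lemma 4.2].

No result of [LW] is assumed. Sections 2–5 contain the proof. For completeness, Appendix A proves the older result on proper models. Appendix B, which the main proof does not use, treats the other two classes named in the abstract of [LW]: hyperbolic groups and countable locally virtually cyclic groups.

### Standard facts

A proper model or vc-model restricts to one for any subgroup. A $G$-CW complex admits a cellular $G$-map to any $G$-CW complex in which its stabilizers have contractible fixed sets. Two models for the same family are $G$-homotopy equivalent. See [L1, §2] and [L3, §1].

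Subgroups of poly-ℤ groups are poly-ℤ. Subgroups and quotients of virtually poly-ℤ groups are virtually poly-ℤ, hence finitely generated. The Hirsch length $h$ is additive in extensions. For $H\le G$ we have $h(H)\le h(G)$, with equality exactly when $H$ has finite index. See [S, Chapter 1].

All homology has coefficients in $\mathbb F_2$. A poly-ℤ group $P$ of Hirsch length $k$ is torsion-free and has a $k$-dimensional $K(P,1)$, namely an iterated mapping torus. Moreover,
$$H_k(P)=\mathbb F_2,\qquad H_i(P)=0\quad(i>k).\tag{1}$$
Indeed, if $P=P'\rtimes\langle t\rangle$, the Wang sequence identifies $H_k(P)$ with the $t$-invariants of $H_{k-1}(P')$. The latter group is $\mathbb F_2$ by induction, so $t$ acts trivially.

It follows that $\operatorname{vcd}=h$. Also, if $Q$ is virtually poly-ℤ and $T$ is a contractible $Q$-CW complex with finite stabilizers, then
$$\dim T\ge h(Q),\tag{2}$$
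because a finite-index poly-ℤ subgroup acts freely on $T$. The older result mentioned above says that this bound is attained:
$$\operatorname{gd}_{\rm fin}Q=h(Q).\tag{3}$$

In Sections 2–5, $G$ is an infinite virtually poly-ℤ group and $n=h(G)$.

## 2. The three cases

**Lemma 1.** *Every class $\omega$ contains an infinite cyclic group $C_\omega$ that is normal in $G_\omega$.*

*Proof.* Take a poly-ℤ normal subgroup of finite index in $G$. Let $K$ be the last term of its derived series that contains a cyclic member $\langle c\rangle$ of $\omega$. No nontrivial power of $c$ lies in $[K,K]$. So $c$ has nonzero image $v$ in the lattice $L=K^{\rm ab}/\text{torsion}$, on which $G$ acts by conjugation.

If $g\in G_\omega$, then $gc^ag^{-1}=c^b$ for some nonzero integers $a,b$. Hence $gv=(b/a)v$. A rational eigenvalue of an automorphism of a lattice is $\pm1$, so $g$ normalizes $\langle c^a\rangle$ and all its subgroups. Let $C_\omega$ be the intersection of these groups $\langle c^a\rangle$ as $g$ runs through a finite generating set of $G_\omega$. ∎

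**Lemma 2.** *We have $r(G)=|\Omega_f|\in\{0,1,\infty\}$, and this number is unchanged on passing to a finite-index subgroup. The three equivalences stated in the Theorem hold.*

*Proof.* The centralizer of $C_\omega$ has index at most two in $G_\omega$. Thus a class lies in $\Omega_f$ exactly when it contains a cyclic group that is central in some finite-index subgroup. Centres are finitely generated, so this proves the equivalence in case 1.

Suppose that inequivalent infinite cyclic groups $C,D$ are central in finite-index subgroups $H,K$, respectively. Then $C\cap K$ and $D\cap H$ generate a central $\mathbb Z^2$ in $H\cap K$. Conversely, a central $\mathbb Z^2$ in a finite-index subgroup supplies infinitely many classes in $\Omega_f$. So $|\Omega_f|\in\{0,1,\infty\}$. All orbits in $\Omega_f$ are finite, so $r(G)=|\Omega_f|$. This also proves the equivalence in case 3.

If $\Omega_f=\{\omega\}$, then $G_\omega=G$, and $Z=C_\omega$ has the property in case 2. Conversely, given such a $Z$, we have $[Z]\in\Omega_f$, and $Z$ meets $C_\omega$ nontrivially for every $\omega\in\Omega_f$. Hence $\Omega_f=\{[Z]\}$.

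Finally, if $P$ has finite index in $G$, then $V\mapsto V\cap P$ identifies the classes of $G$ with those of $P$, and $P_\omega=P\cap G_\omega$. So $\Omega_f$ is unchanged. ∎

## 3. The lower bound

**Lemma 3.** *If $r(G)=0$, then $\operatorname{gd}_{\rm vc}G\ge n$. If $r(G)>1$, then $\operatorname{gd}_{\rm vc}G\ge n+1$.*

*Proof.* By Lemma 2 we may pass to a finite-index subgroup and assume that $G$ is poly-ℤ. Let $X$ be any vc-model. For a class $\omega=[\langle c\rangle]$, put
$$X_\omega=\{x\in X: G_x\in\omega\}=\bigcup_{k\ge1}X^{\langle c^{k!}\rangle}.$$
This is an increasing union of contractible subcomplexes, so it is contractible. The subcomplexes $X_\omega$ are pairwise disjoint, and $gX_\omega=X_{g\omega}$. Since $G$ is torsion-free, it acts freely outside their union $S$.

Write $\widehat T=EG\times_GT$ for the Borel construction of a $G$-space $T$. Then $\widehat X$ is a $K(G,1)$, and $\widehat S$ is a disjoint union of spaces $K(G_\omega,1)$, one for each orbit in $\Omega$. By (1), $H_n(G_\omega)$ is $\mathbb F_2$ if $\omega\in\Omega_f$ and zero otherwise. The exact sequence of the pair therefore reads
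$$H_{n+1}(\widehat X,\widehat S)\longrightarrow\bigoplus_{\Omega_f/G}\mathbb F_2\longrightarrow\mathbb F_2\longrightarrow H_n(\widehat X,\widehat S).$$
If $r(G)=0$, the last group is nonzero. If $r(G)>1$, the first group is nonzero.

On the other hand, $X$ is built from $S$ by attaching free cells $G\times D^k$. So $\widehat X$ is built from $\widehat S$ by attaching copies of $EG\times D^k$ along $EG\times S^{k-1}$, with $k\le\dim X$. As $EG$ is contractible, $H_i(\widehat X,\widehat S)=0$ for $i>\dim X$. Both bounds follow. ∎

## 4. The upper bound

**Lemma 4.** *Let $Z$ be a normal subgroup of $G$ that is trivial or infinite cyclic. Put $\Omega'=\Omega$ if $Z=1$, and $\Omega'=\Omega\setminus\{[Z]\}$ otherwise. Then*
$$\operatorname{gd}_{\rm vc}G\le\max\bigl(\{h(G/Z)\}\cup\{h(G_\omega)+1:\omega\in\Omega'\}\bigr).$$

*Proof.* Let $B$ be a proper model for $G/Z$. For one class $\omega$ in each orbit of $\Omega'$, let $Y_\omega$ and $W_\omega$ be proper models for $G_\omega$ and $G_\omega/C_\omega$. By (3), we can take these three spaces to have dimensions $h(G/Z)$, $h(G_\omega)$ and $h(G_\omega)-1$.

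Choose cellular $G_\omega$-maps $B\leftarrow Y_\omega\to W_\omega$. Inducing from $G_\omega$ to $G$ and taking the disjoint union over the orbits gives $G$-maps
$$B\longleftarrow Y=\coprod_{\omega\in\Omega'}Y_\omega\longrightarrow W=\coprod_{\omega\in\Omega'}W_\omega,$$
where $G$ permutes the summands as it permutes $\Omega'$. The double mapping cylinder
$$X=B\cup(Y\times[0,1])\cup W$$
is a $G$-CW complex of the stated dimension. For $H\le G$, the set $X^H$ is the double mapping cylinder of $B^H\leftarrow Y^H\to W^H$.

If $H$ is finite, then $Y_\omega^H$ and $W_\omega^H$ are contractible for each $\omega$ fixed by $H$, and the other summands have no fixed points. Thus $Y^H\to W^H$ is a homotopy equivalence, and $X^H\simeq B^H$ is contractible.

If $H$ is infinite, then $Y^H$ is empty, so $X^H=B^H\sqcup W^H$. The group $H$ fixes a point of $W_\omega$ exactly when it lies in $G_\omega$ and has finite image in $G_\omega/C_\omega$, that is, exactly when $H\in\omega$. Likewise, it fixes a point of $B$ exactly when $Z\ne1$ and $H\in[Z]$. Each of these fixed sets is contractible when nonempty. Exactly one of them is nonempty if $H$ is virtually cyclic, and none is otherwise. So $X$ is a vc-model. ∎

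## 5. Proof of the Theorem

The value of $\operatorname{gd}_{\rm fin}G$ is (3), and the equivalences are in Lemma 2.

**Cases 1 and 3.** We always have $h(G_\omega)\le n$, and in case 1 we have $h(G_\omega)\le n-1$. Lemma 4 with $Z=1$ therefore gives the upper bound $n$ in case 1 and $n+1$ in case 3. Lemma 3 gives the matching lower bounds.

**Case 2.** Here $\Omega_f=\{[Z]\}$. Since $G$ is not virtually cyclic, $G/Z$ has an element of infinite order, so there are classes other than $[Z]$. Put
$$m=\max_{\omega\ne[Z]}h(G_\omega)\le n-1.$$

Let $X$ be any vc-model. A virtually cyclic group containing $Z$ contains it with finite index. So $G/Z$ acts on the contractible complex $X^Z$ with finite stabilizers, and (2) gives $\dim X\ge n-1$.

Now let $\omega\ne[Z]$ and $C_\omega=\langle c\rangle$. Since $c^2$ centralizes $Z$, the group $G_\omega$ contains $Z\times\langle c^2\rangle\cong\mathbb Z^2$. In particular, $m\ge2$. The groups $Z$ and $C_\omega$ are inequivalent and both normal in $G_\omega$, so $r(G_\omega)>1$. Lemma 3, applied to $G_\omega$, gives $\dim X\ge h(G_\omega)+1$.

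These lower bounds match the upper bound of Lemma 4 for this $Z$. Thus
$$\operatorname{gd}_{\rm vc}G=\max\{n-1,\,m+1\},\qquad 2\le m\le n-1.$$
If $m\le n-2$, then $n\ge4$ and the value is $n-1$. If $m=n-1$, then $n\ge3$ and the value is $n$. ∎

## Appendix A. Proper models

This appendix proves (3) by the standard method; compare [L2] and [L3, §5].

**Lemma A.** *Let $G$ be any group, and let $T$ be a finite-dimensional $G$-CW complex with $T^H$ contractible for every finite subgroup $H$. Then*
$$\operatorname{gd}_{\rm fin}G\le\sup_\sigma\,(\dim\sigma+\operatorname{gd}_{\rm fin}G_\sigma),$$
*where $\sigma$ runs through the cells of $T$.*

*Proof.* If $E$ is a proper model for $G$, so is $T\times E$. We show by induction on $k$ that $T^{(k)}\times E$ is $G$-homotopy equivalent to a $G$-CW complex within the stated dimension bound.

This space is obtained from $T^{(k-1)}\times E$ by attaching $(G\times_{G_\sigma}E)\times D^k$ along $(G\times_{G_\sigma}E)\times S^{k-1}$, once for each orbit of $k$-cells. Replace $T^{(k-1)}\times E$ by the complex given by induction. In each attached piece, replace $E$ by a proper model for $G_\sigma$ of minimal dimension. Then homotope the attaching maps to cellular ones. By the gluing lemma for cofibrations [L1, Lemma 2.13], the $G$-homotopy type is unchanged. The new cells have dimension at most $k+\operatorname{gd}_{\rm fin}G_\sigma$. ∎

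*Proof of (3).* The lower bound is (2). For the upper bound we use induction on $h(Q)$. If $Q$ is finite, a point is a proper model. Otherwise choose a normal subgroup $K$ of finite index $q$ and a surjection $\varphi\colon K\to\mathbb Z$. The group $Q$ acts by $(gf)(y)=f(yg)$ on the affine space
$$\{f\colon Q\to\mathbb R \mid f(xy)=\varphi(x)+f(y)\text{ for }x\in K,\ y\in Q\}.$$
Evaluation at coset representatives identifies this space with $\mathbb R^q$. Each element of $Q$ permutes the coordinates and adds an integer vector. The subgroup $K$ acts through a lattice of translations of some rank $k\ge1$.

Let $U$ be the span of this lattice. The finite group $Q/K$ acts affinely on $\mathbb R^q/U$, so it fixes a point. Thus $Q$ acts isometrically on a translate $T$ of $U$, with discrete orbits and compact quotient. The barycentric subdivision of the Voronoi tessellation of an orbit makes $T$ a $k$-dimensional $Q$-CW complex.

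Finite subgroups have nonempty affine fixed sets in $T$. Each stabilizer meets $K$ in the kernel of the action of $K$, so it has Hirsch length $h(Q)-k$. Lemma A and induction give $\operatorname{gd}_{\rm fin}Q\le k+(h(Q)-k)$. ∎

## Appendix B. Hyperbolic and locally virtually cyclic groups

The same tools give direct proofs of [LW, Theorems 5.8(ii) and 5.33(i)].

**Proposition B.1.** *Let $G$ be a group in which every $G_\omega$ is virtually cyclic. Then $\operatorname{gd}_{\rm vc}G=\operatorname{gd}_{\rm fin}G$ if $\operatorname{gd}_{\rm fin}G\ge2$, and $\operatorname{gd}_{\rm vc}G\le2$ otherwise.*

The hypothesis holds in a hyperbolic group. There $G_\omega$ preserves the pair of boundary fixed points of an element of infinite order, and the stabilizer of such a pair is virtually cyclic [GH, Chapter 8].

It also holds under condition $(NM)$ of [LW], which says that each infinite virtually cyclic subgroup lies in a unique maximal one, and that the maximal ones are self-normalizing. Equivalent subgroups then lie in the same maximal subgroup $M$, so $G_\omega\le N_GM=M$.

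*Proof.* Use the construction of Lemma 4 with $Z=1$, with $B$ a proper model for $G$ of minimal dimension, with $Y_\omega$ one-dimensional, and with $W_\omega$ a point. As in [JL], this gives $\operatorname{gd}_{\rm vc}G\le\max\{\operatorname{gd}_{\rm fin}G,2\}$.

Conversely, let $X$ be a finite-dimensional vc-model. Define $X_\omega$ as in Lemma 3, and collapse each $X_\omega$ to its own vertex to obtain a $G$-CW complex $T$. Let $H$ be a finite subgroup. If $H\not\le G_\omega$, then $H$ fixes no point of $X_\omega$. If $H\le G_\omega$, choose an infinite cyclic normal subgroup $\langle c\rangle$ of $G_\omega$. Then $X_\omega^H=\bigcup_kX^{H\langle c^{k!}\rangle}$ is contractible.

So $T^H$ arises from $X^H$ by collapsing disjoint contractible subcomplexes, and is contractible. The only cells of $T$ with infinite stabilizers are the new vertices, and $\operatorname{gd}_{\rm fin}G_\omega=1$. Lemma A gives $\operatorname{gd}_{\rm fin}G\le\max\{\operatorname{gd}_{\rm vc}G,1\}$. The two inequalities imply the proposition. ∎

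For a virtually cyclic group, $\operatorname{gd}_{\rm vc}$ is $0$ and $\operatorname{gd}_{\rm fin}$ is given by (3). The remaining countable locally virtually cyclic groups are as follows.

**Proposition B.2.** *Let $G$ be countable and locally virtually cyclic, but not virtually cyclic. Then $\operatorname{gd}_{\rm vc}G=1$. Moreover, $\operatorname{gd}_{\rm fin}G$ is $1$ if $G$ is locally finite, and $2$ otherwise.*

*Proof.* Neither dimension is zero, since a point is not a model. Write $G$ as an increasing union of virtually cyclic groups $V_i$. The mapping telescope of $G/V_0\to G/V_1\to\cdots$ is a tree with virtually cyclic stabilizers. Every virtually cyclic subgroup lies in some $V_i$, so its fixed set is a nonempty subtree. The telescope is therefore a vc-model, and it is a proper model if $G$ is locally finite. In all cases Lemma A gives $\operatorname{gd}_{\rm fin}G\le2$.

Suppose that $G$ has an element $c$ of infinite order and a one-dimensional proper model, which is a tree. Then $c$ fixes no point, so it translates along a unique axis, shared by all its nontrivial powers. For each $g\in G$, the group $\langle c,g\rangle$ is virtually cyclic. Hence $c$ and $gcg^{-1}$ have a common nontrivial power, and $g$ preserves the axis. So $G$ acts on a simplicial line with finite kernel. This makes $G$ virtually cyclic, a contradiction. ∎

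## References

[B] K. S. Brown, *Cohomology of Groups*, Graduate Texts in Mathematics 87, Springer, 1982.

[CFH] F. Connolly, B. Fehrman and M. Hartglass, *On the dimension of the virtually cyclic classifying space of a crystallographic group*, arXiv:math/0610387.

[DP] D. Degrijse and N. Petrosyan, *Geometric dimension of groups for the family of virtually cyclic subgroups*, J. Topol. 7 (2014), 697–726; arXiv:1204.3482.

[GH] É. Ghys and P. de la Harpe (eds.), *Sur les groupes hyperboliques d'après Mikhael Gromov*, Progress in Mathematics 83, Birkhäuser, 1990.

[JL] D. Juan-Pineda and I. J. Leary, *On classifying spaces for the family of virtually cyclic subgroups*, Contemp. Math. 407 (2006), 135–145.

[L1] W. Lück, *Transformation Groups and Algebraic K-Theory*, Lecture Notes in Mathematics 1408, Springer, 1989.

[L2] W. Lück, *The type of the classifying space for a family of subgroups*, J. Pure Appl. Algebra 149 (2000), 177–203.

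[L3] W. Lück, *Survey on classifying spaces for families of subgroups*, Progress in Mathematics 248, Birkhäuser, 2005, 269–322.

[LW] W. Lück and M. Weiermann, *On the classifying space of the family of virtually cyclic subgroups*, Pure Appl. Math. Q. 8 (2012), 497–555; arXiv:math/0702646.

[MPP] A. Manion, L. Pham and J. Poelhuis, *The virtually cyclic classifying space of the Heisenberg group*, arXiv:0812.2192.

[S] D. Segal, *Polycyclic Groups*, Cambridge Tracts in Mathematics 82, Cambridge University Press, 1983.
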